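\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{result}{Result}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\begin{document}

\title{Optimal amplification of quantum coherence by entangled Unruh-DeWitt detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much a scalar field can amplify the quantum coherence of $N$ Unruh-DeWitt detectors with instantaneous switching ($\delta$-switching). It has been reported that a maximally entangled pair gains coherence from the Minkowski vacuum. We prove that this is impossible for any switching function, and then solve the general problem. Over all initial detector states and all zero-mean Gaussian field states, the optimal amplification factor of $1+C_{l_1}$, where $C_{l_1}$ is the $l_1$-norm of coherence, is exactly $B_N=2^{-N}\binom{2N}{N}$ without communication and exactly $2^{N-1}$ with it. Both values are approached in the vacuum. For a maximally entangled GHZ state of three spacelike separated detectors, the optimum raises $C_{l_1}$ from $1$ to $4$, and for every odd $N$ it raises it to $2B_N-1$. The optimal relative entropy of coherence is $(2-\log_2e)N+O(\log N)$. This amplification lowers the negativity across any bipartition by at most $1/N$. For a partially entangled noncommunicating pair, the optimum takes $C_{l_1}$ from $\sin2\theta$ to $(1+\sin2\theta)/2$ with no loss of negativity.
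\end{abstract}

\maketitle

\section{Introduction}

Quantum coherence measures how far a state is from a classical mixture of reference states. Its standard quantifiers are the $l_1$-norm $C_{l_1}$ and the relative entropy of coherence (REC), both introduced by Baumgratz, Cramer and Plenio \cite{BCP,SAP}. A noisy process does not always destroy this resource. Dephasing in one basis can create coherence in another \cite{Styliaris}, and the ability of a channel to create coherence is called its cohering power \cite{Mani}.

The vacuum of a quantum field is a source of noise with strong spatial correlations. Unruh-DeWitt (UDW) detectors \cite{UDW} probe these correlations locally and can harvest entanglement from them \cite{Harvest}. With $\delta$-switching the dynamics is exactly solvable, for two detectors \cite{SM,GM} as well as for many \cite{Sahu}, although a pair that couples once harvests no entanglement \cite{SM,SJM}. For coherence, the exact cohering power is known for a single $\delta$-coupled detector, and it vanishes in vacuum and thermal states \cite{KMM}. Two or three detectors do harvest coherence, as shown at second order in the coupling \cite{WWH,Boundary}. The coherence of accelerated pairs in mixed states has also been studied recently \cite{Zhao}.

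Wu, Wang and Liu \cite{WWL} examined coherence in the exact two-detector solution of Gallock-Yoshimura and Mann \cite{GM}. From plots at selected parameters they concluded that a Bell pair can end with more coherence than it had initially while its entanglement decays, and that a separable pair harvests coherence. Their work leaves three questions. Which entangled states can be amplified? How large can the amplification be? How much entanglement must be given up for it?

We answer these questions analytically for any number of detectors. (a) No maximally entangled pair can be amplified by the vacuum, so the first conclusion of Ref.~\cite{WWL} cannot hold. (b) The optimal amplification factor of $1+C_{l_1}$ is $2^{-N}\binom{2N}{N}$ without communication and $2^{N-1}$ with it. (c) Every partially entangled state of the family in Ref.~\cite{WWL} can be amplified. We find the exact optimum, which without communication costs no negativity. (d) Maximally entangled states can be amplified from $N=3$ onward. For Greenberger-Horne-Zeilinger (GHZ) states the gain is exponential in $N$, while the loss of negativity tends to zero.

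The optimal channel without communication turns out to be collective dephasing. This channel is known to leave the entanglement of certain states unchanged \cite{Karpat,Carnio} and to preserve part of the entanglement of small GHZ states \cite{Ali}. To our knowledge, its optimality for coherence, the sharp constants, and the negativity bound for arbitrary $N$ are new.

Section II sets up the model and derives the detectors' channel. Section III contains the results on coherence and entanglement, and Section IV concludes. The longer calculations are in the appendices. We set $\hbar=c=1$ and measure entropies in bits.

\section{$N$ UDW detectors with delta switching}

\subsection{Time evolution}

Detector $j\in\{1,\dots,N\}$ has levels $\ket{g_j},\ket{e_j}$ and gap $\Omega_j$. It is at rest in $(3+1)$-dimensional Minkowski spacetime and couples to a massless scalar field through
\begin{equation}\label{H}
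H_j(t)=\lambda_j\chi_j(t)\left(e^{i\Omega_jt}\ket{e_j}\bra{g_j}+\mathrm{H.c.}\right)\otimes\int d^3r\,F_j(\bm r)\,\phi(t,\bm r),
\end{equation}
with a real smearing function $F_j$. We take $\chi_j(t)=\eta_j\delta(t-t_j)$ with $t_1\le\dots\le t_N$.

Set $\ket{0}_j=\ket{g_j}$ and $\ket{1}_j=e^{i\Omega_jt_j}\ket{e_j}$. This change of phases affects neither coherence nor entanglement. With Pauli operators $X_j,Y_j,Z_j$ in this basis, the evolution is
\begin{equation}\label{U}
U=e^{-iX_N\Phi_N}\cdots e^{-iX_1\Phi_1},\qquad
\Phi_j=\lambda_j\eta_j\int d^3r\,F_j(\bm r)\,\phi(t_j,\bm r).
\end{equation}
Unless stated otherwise, the field starts in a zero-mean Gaussian state $\rho_\phi$, such as the vacuum or a thermal or squeezed state. It then enters only through the real numbers
\begin{equation}
\kappa_{jk}=-i[\Phi_j,\Phi_k],\qquad V_{jk}=\tfrac12\langle\{\Phi_j,\Phi_k\}\rangle .
\end{equation}
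We call the detectors \emph{noncommunicating} if all $\kappa_{jk}$ vanish. This holds for spacelike separated couplings and for simultaneous ones.

\subsection{Reduced density matrix}

The final detector state is $\E(\rho)=\mathrm{Tr}_\phi[U(\rho\otimes\rho_\phi)U^\dagger]$. Let $\ket{x}$, $x\in\{\pm1\}^N$, be the product of the states $(\ket0+x_j\ket1)/\sqrt2$, and put $d=x-x'$. Appendix \ref{appM} shows that $\bra{x}\E(\rho)\ket{x'}=M(x,x')\bra{x}\rho\ket{x'}$, where
\begin{equation}\label{M}
M(x,x')=\exp\Big[-\frac12d^TVd-\frac i2\sum_{j>k}\kappa_{jk}\,d_j\,(x_k+x_k')\Big].
\end{equation}
This is the exact solution of Refs.~\cite{SM,GM,Sahu}, written for an arbitrary input. For noncommunicating detectors $M$ is a Gaussian characteristic function, so
\begin{equation}\label{random}
\E(\rho)=\Av\big[R(\bm\xi)\rho R(\bm\xi)^\dagger\big],\qquad R(\bm\xi)=\bigotimes_je^{-i\xi_jX_j},
\end{equation}
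where $\Av$ averages over a zero-mean Gaussian vector $\bm\xi$ with covariance $V$.

Two limiting channels will be optimal. The first is collective dephasing,
\begin{equation}\label{col}
\E_{\rm col}(\rho)=\int_0^{2\pi}\frac{d\xi}{2\pi}\,R(\xi,\dots,\xi)\,\rho\,R(\xi,\dots,\xi)^\dagger=\sum_{k=0}^N\Pi_k\rho\,\Pi_k,
\end{equation}
where $\Pi_k$ projects onto the states $\ket x$ with $k$ minus signs. In the second, detector 1 signals to the others:
\begin{equation}\label{sig}
\E_{\rm sig}(\rho)=\sum_{x_1=\pm1}W_{x_1}\rho W_{x_1}^\dagger,\qquad
W_{x_1}=\proj{x_1}\otimes\bigotimes_{j\ge2}e^{-i\pi x_1X_j/4}.
\end{equation}
Appendix \ref{appV} proves that both are limits of $\delta$-couplings to the Minkowski vacuum. For $\E_{\rm col}$ the smearings are smooth and nonnegative, with spacelike separated compact supports.

Besides arbitrary inputs, we study the family
\begin{equation}\label{psi}
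\ket{\psi_\theta}=\cos\theta\ket{g\cdots g}+\sin\theta\ket{e\cdots e}
=\cos\theta\ket{\bm0}+e^{-i\gamma}\sin\theta\ket{\bm1},\qquad s:=\sin2\theta,
\end{equation}
with $0\le\theta\le\pi/2$ and $\gamma=\sum_j\Omega_jt_j$. For $N=2$ these are the states of Ref.~\cite{WWL}, and $\theta=\pi/4$ gives the GHZ state. The gaps allow $\gamma$ to be tuned without changing $V$ or $\kappa$.

\section{Quantum coherence among entangled UDW detectors}

Coherence refers to the energy basis $\ket z$, $z\in\{0,1\}^N$. Writing $\|A\|_{l_1}=\sum_{z,z'}|A_{zz'}|$, the two measures are \cite{BCP}
\begin{equation}
C_{l_1}(\rho)=\|\rho\|_{l_1}-1,\qquad C_{REC}(\rho)=S(\rho_{\rm diag})-S(\rho).
\end{equation}
We quantify entanglement across a bipartition by the negativity $\Neg$, the sum of the moduli of the negative eigenvalues of the partial transpose \cite{VW}. The state $\ket{\psi_\theta}$ has $C_{l_1}=s$, and $\Neg=s/2$ across every bipartition.

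All three quantities are continuous. Their values for $\E_{\rm col}$ and $\E_{\rm sig}$ are therefore approached arbitrarily closely at finite couplings. Suprema below run over couplings, gaps, switching times, smearings and zero-mean Gaussian field states.

\subsection{A maximally entangled pair cannot be amplified}

Let $P=Z^{\otimes N}$, and split any state into $\rho_{\rm ev}=(\rho+P\rho P)/2$ and $\rho_{\rm odd}=(\rho-P\rho P)/2$. The first result requires neither $\delta$-switching nor a Gaussian state.

\begin{result}\label{r1}
Let $\rho_\phi$ be invariant under $\phi\to-\phi$. For arbitrary switching functions and every input $\rho$,
\begin{equation}\label{parity}
\begin{aligned}
1+C_{l_1}(\E(\rho))&\le2^{N-1}\big(1+\|\rho_{\rm odd}\|_{\rm tr}\big),\\
C_{REC}(\E(\rho))&\le N-1+S(\rho\|\rho_{\rm ev}).
\end{aligned}
\end{equation}
In particular, neither measure can increase for any maximally entangled state of two detectors.
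\end{result}

\begin{proof}
The Hamiltonians (\ref{H}) are invariant under $P$ combined with $\phi\to-\phi$. Hence $\E(P\rho P)=P\E(\rho)P$, and the output $\tau=\E(\rho)$ satisfies $\tau_{\rm ev}=\E(\rho_{\rm ev})$ and $\tau_{\rm odd}=\E(\rho_{\rm odd})$. Channels contract the trace norm and the relative entropy, so
\[
\|\tau_{\rm odd}\|_{\rm tr}\le\|\rho_{\rm odd}\|_{\rm tr},\qquad S(\tau\|\tau_{\rm ev})\le S(\rho\|\rho_{\rm ev}).
\]
These are standard asymmetry monotones \cite{Asym}.

The matrix $\tau_{\rm ev}$ consists of two positive blocks of dimension $D=2^{N-1}$. A state of dimension $D$ has $l_1$-norm at most $D$ and REC at most $\log_2D$. Thus $\|\tau_{\rm ev}\|_{l_1}\le D$ and $C_{REC}(\tau_{\rm ev})\le N-1$. The matrix $\tau_{\rm odd}$ consists of an off-diagonal $D\times D$ block $Q$ and its adjoint. By the Cauchy-Schwarz inequality,
\[
\|\tau_{\rm odd}\|_{l_1}\le2D\sqrt{\mathrm{Tr}\,Q^\dagger Q}\le2D\|Q\|_{\rm tr}=D\|\tau_{\rm odd}\|_{\rm tr}.
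\]
Together with the identity $C_{REC}(\tau)=C_{REC}(\tau_{\rm ev})+S(\tau\|\tau_{\rm ev})$, this proves Eq.~(\ref{parity}).

The amplitudes of a maximally entangled pair form a unitary matrix divided by $\sqrt2$. Hence $|\psi_{00}|^2=|\psi_{11}|^2=p/2$ and $|\psi_{01}|^2=|\psi_{10}|^2=(1-p)/2$ for some $p$. With $h$ the binary entropy, this state has
\begin{align*}
1+C_{l_1}&=2+4\sqrt{p(1-p)},&\|\rho_{\rm odd}\|_{\rm tr}&=2\sqrt{p(1-p)},\\
C_{REC}&=1+h(p),&S(\rho\|\rho_{\rm ev})&=h(p).
\end{align*}
The right-hand sides of Eq.~(\ref{parity}) therefore equal the initial values.
\end{proof}

The conflict with Ref.~\cite{WWL} can be checked directly. The final state in Eq.~(8) of that paper has only the coherences $\rho_{14}$ and $\rho_{23}$, and positivity gives
\begin{equation}
C_{l_1}=2|\rho_{14}|+2|\rho_{23}|\le2\sqrt{\rho_{11}\rho_{44}}+2\sqrt{\rho_{22}\rho_{33}}\le1 .
\end{equation}
The Bell state starts at $C_{l_1}=1$, so the larger values reported there cannot follow from that density matrix. Amplification requires either less entanglement or more detectors.

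\subsection{The optimal amplification factor}

We return to $\delta$-switching and define the gain of the channel,
\begin{equation}
G(\E)=\max_\rho\frac{1+C_{l_1}(\E(\rho))}{1+C_{l_1}(\rho)},
\end{equation}
where $\rho$ runs over all $N$-detector states, pure or mixed.

\begin{result}\label{r2}
For every $N\ge2$,
\begin{equation}\label{BN}
\sup_{\rm noncommunicating}G=B_N:=\frac1{2^N}\binom{2N}{N},\qquad\quad\sup_{\rm all}G=2^{N-1}.
\end{equation}
These values are reached by $\E_{\rm col}$ and $\E_{\rm sig}$, respectively, acting on the ground state.
\end{result}

\begin{proof}
We first reduce the problem to one input. For $T\subseteq\{1,\dots,N\}$ let $X_T=\prod_{j\in T}X_j$. These operators are diagonal in the basis $\ket x$, so Eq.~(\ref{M}) gives $\E(X_TAX_{T'})=X_T\E(A)X_{T'}$. In the energy basis they only permute rows or columns. Every $\ket z\bra{z'}$ has the form $X_T\proj{\bm0}X_{T'}$, so all the matrices $\E(\ket z\bra{z'})$ have the same $l_1$-norm. The triangle inequality then yields
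\begin{equation}\label{reduce}
G(\E)=\big\|\E(\proj{\bm0})\big\|_{l_1}.
\end{equation}

Result \ref{r1} now gives $G\le2^{N-1}$. The vectors $\sqrt2\,W_{\pm1}\ket{\bm0}$ have amplitudes of equal modulus $2^{-N/2}$ and are exchanged by $P$. Hence $\E_{\rm sig}(\proj{\bm0})$ is the even part of a maximally coherent state. It has $2^{2N-1}$ nonzero entries of modulus $2^{-N}$, so $G(\E_{\rm sig})=2^{N-1}$.

For noncommunicating detectors we use
\[
e^{-i\xi X}\proj0e^{i\xi X}=\Delta(\xi)-\tfrac12\sin2\xi\;Y,\qquad\Delta(\xi)=\mathrm{diag}(\cos^2\xi,\sin^2\xi).
\]
Equation (\ref{random}) becomes
\begin{equation}\label{expand}
\E(\proj{\bm0})=\sum_T\Av\Big[\bigotimes_{j\in T}\Big(-\frac{\sin2\xi_j}{2}\,Y\Big)\bigotimes_{j\notin T}\Delta(\xi_j)\Big].
\end{equation}
Different subsets $T$ occupy disjoint sets of matrix entries. Terms with odd $|T|$ vanish under $\bm\xi\to-\bm\xi$. A term with $|T|=2m>0$ has $l_1$-norm at most
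\begin{equation}\label{holder}
\Av\prod_{j\in T}|\sin2\xi_j|\le\prod_{j\in T}\big(\Av\sin^{2m}2\xi_j\big)^{1/2m}\le\int_0^{2\pi}\frac{d\xi}{2\pi}\sin^{2m}2\xi .
\end{equation}
The first step is H\"older's inequality. The second is the comparison of Gaussian and uniform averages proved in Appendix \ref{appG}. Summing over $T$ gives
\begin{equation}
G\le\int_0^{2\pi}\frac{d\xi}{2\pi}(1+\sin2\xi)^N=2^N\int_0^{2\pi}\frac{d\xi}{2\pi}\cos^{2N}\!\Big(\xi-\frac\pi4\Big)=B_N .
\end{equation}
For $\E_{\rm col}$ all angles are equal and uniformly distributed, and each entry of an even term in Eq.~(\ref{expand}) has a phase independent of $\xi$. Every inequality is then an equality.
\end{proof}

The first values are $B_2=3/2$, $B_3=5/2$ and $B_4=35/8$, and $B_N\sim2^N/\sqrt{\pi N}$ for large $N$. If $\kappa=0$ and $V$ is diagonal, only the empty set contributes to Eq.~(\ref{expand}), so $G=1$. Amplification therefore needs either correlated field fluctuations or communication. For zero-mean Gaussian states, a gain above $B_N$ certifies communication.

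Result \ref{r2} also solves the harvesting problem: detectors starting in their ground states can acquire $C_{l_1}$ up to $B_N-1$ without communication and up to $2^{N-1}-1$ with it. In the perturbative analysis of Ref.~\cite{WWH}, the coherence of three detectors is the sum of the coherences of the pairs. Without communication each pair here holds at most $1/2$, so that sum is at most $N(N-1)/4$. For $N\ge4$ the optimum exceeds it, because of the terms with $|T|\ge4$.

\subsection{A partially entangled pair}

\begin{result}\label{r3}
For two detectors prepared in $\ket{\psi_\theta}$,
\begin{equation}
\sup_{\rm noncommunicating}C_{l_1}=\frac{1+s}{2},\qquad\quad\sup_{\rm all}C_{l_1}=1 .
\end{equation}
The first value is reached by $\E_{\rm col}$ at $\gamma=\pi$, where the negativity keeps its initial value $s/2$.
\end{result}

\begin{proof}
Let $\kappa_{12}=0$. By Eq.~(\ref{expand}), the off-diagonal part of $\E(\proj{00})$ is
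\begin{equation}\label{w}
\frac w4\,Y\otimes Y,\qquad w=\Av[\sin2\xi_1\sin2\xi_2]=e^{-2(V_{11}+V_{22})}\sinh4V_{12}.
\end{equation}
Its $l_1$-norm is $|w|\le B_2-1=1/2$. Conjugating by $X\otimes X$ shows that $\E(\proj{11})$ has the same off-diagonal part. Now
\[
\proj{\psi_\theta}=s\proj{\psi_{\pi/4}}+\Big(\cos^2\theta-\frac s2\Big)\proj{00}+\Big(\sin^2\theta-\frac s2\Big)\proj{11},
\]
and the last two coefficients add up to $1-s$. Applying Result \ref{r1} to the first term gives $C_{l_1}\le s+(1-s)|w|\le(1+s)/2$.

Let $\ket{\beta_\pm}=(\ket{00}\pm\ket{11})/\sqrt2$ and $\ket{\beta_0}=(\ket{01}+\ket{10})/\sqrt2$. At $\gamma=\pi$, Eq.~(\ref{col}) gives
\begin{equation}
\E_{\rm col}(\proj{\psi_\theta})=\frac{1+s}2\proj{\beta_-}+\frac{1-s}4\big(\proj{\beta_+}+\proj{\beta_0}\big).
\end{equation}
Here $\rho_{14}=-(1+3s)/8$ and $\rho_{23}=(1-s)/8$, so $C_{l_1}=(1+s)/2$. The negativity of this Bell-diagonal state is its largest weight minus $1/2$, which is $s/2$.

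With communication, Result \ref{r1} gives $C_{l_1}\le1$ because $\rho_{\rm odd}=0$. At $\gamma=0$,
\[
\E_{\rm sig}(\proj{\psi_\theta})=\tfrac14\big[I+X\otimes(\sin2\theta\,X-\cos2\theta\,Y)\big],
\]
which has $C_{l_1}=C_{REC}=1$.
\end{proof}

The effect also occurs at finite parameters. Take $\kappa_{12}=0$, $\gamma=\pi$, $V_{11}=V_{22}=u/4$ and $V_{12}=ru/4$, with correlation coefficient $0\le r<1$. The output is real and commutes with $P$, so
\begin{equation}
C_{l_1}=\max\big\{|\langle X_1X_2\rangle|,|\langle Y_1Y_2\rangle|\big\}=\max\big\{s,\;e^{-u}(s\cosh ru+\sinh ru)\big\}.
\end{equation}
The derivative of the last expression with respect to $u$ is $e^{-u}[(r-s)\cosh ru-(1-rs)\sinh ru]$. In this configuration, some coupling strength amplifies the coherence if and only if $r>s$.

The entanglement of a pair never increases with the coupling, as Refs.~\cite{GM,WWL} observed, and this can be proved for every input. Under $\lambda_j\to\sqrt\nu\,\lambda_j$ the exponent in Eq.~(\ref{M}) is linear in $\nu$, so $\E_{\nu+\nu'}=\E_{\nu'}\circ\E_\nu$. Following Ref.~\cite{SJM}, take the trace over the field in the spectral resolution of $\Phi_2$. This writes $\E_{\nu'}$ as a measurement on detector 1 followed by an outcome-dependent rotation of detector 2, which cannot raise the negativity \cite{VW}. Result \ref{r3} shows that the loss can nevertheless be arbitrarily small while the coherence approaches its optimum.

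\subsection{Three or more entangled detectors}

\begin{result}\label{r4}
Let $N\ge3$ noncommunicating detectors start in $\ket{\psi_\theta}$, and put $c_*=2-\log_2e\approx0.557$. Then
\begin{gather}
\sup C_{l_1}=(1+s)B_N-1\qquad(N\text{ odd}),\label{odd}\\
B_N-1\le\sup C_{l_1}\le(1+s)B_N-1\qquad(N\text{ even}),\label{even}\\
c_*(N-1)-\log_2(N+1)\le\sup C_{REC}\le c_*(N-1)+2.\label{rec}
\end{gather}
For at least one of $\gamma=0,\pi$, the output of $\E_{\rm col}$ meets all the lower bounds. Across any bipartition into $n$ and $N-n$ detectors it also satisfies
\begin{equation}\label{neg}
\Neg\ge\frac s2-\binom Nn^{-1}\ge\frac s2-\frac1N .
\end{equation}
\end{result}

\begin{proof}
The upper bounds on $C_{l_1}$ follow from Result \ref{r2}. Since $\ket{\bm1}=X^{\otimes N}\ket{\bm0}$, we have $\Pi_k\ket{\bm1}=(-1)^k\Pi_k\ket{\bm0}$. For $\cos\gamma=\pm1$ the output of $\E_{\rm col}$ is therefore
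\begin{equation}\label{star}
\rho_\pm=\big(I\pm sX^{\otimes N}\big)\rho_0,\qquad\rho_0=\E_{\rm col}(\proj{\bm0}),\qquad\|\rho_0\|_{l_1}=B_N .
\end{equation}
The nonzero entries of $\rho_0$ connect strings at even Hamming distance. For odd $N$, those of $X^{\otimes N}\rho_0$ connect strings at odd distance. The two norms then add, which proves Eq.~(\ref{odd}). For even $N$, the relation $\rho_0=(\rho_++\rho_-)/2$ shows that one of $\rho_\pm$ has norm at least $B_N$, which proves Eq.~(\ref{even}).

Let $H(\bm\xi)$ be the Shannon entropy of the energy-basis populations of $R(\bm\xi)\ket{\psi_\theta}$. The marginal on the first $N-1$ detectors is a mixture of two product distributions, each of entropy $\sum_{j<N}h(\sin^2\xi_j)$. The mixing adds between zero and one bit, and so does the last detector. Thus
\begin{equation}\label{Hxi}
0\le H(\bm\xi)-\sum_{j<N}h(\sin^2\xi_j)\le2 .
\end{equation}
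Convexity of the REC and Eq.~(\ref{random}) give $C_{REC}\le\Av H(\bm\xi)$. Appendix \ref{appG} shows that $\Av h(\sin^2\xi_j)\le c_*$, where $c_*$ is the uniform average. This proves the upper bound in Eq.~(\ref{rec}).

For $\rho_\pm$, concavity of the entropy and Eq.~(\ref{Hxi}) show that the diagonal has entropy at least $c_*(N-1)$. By Eq.~(\ref{col}) the rank is at most $N+1$, so $S(\rho_\pm)\le\log_2(N+1)$. This proves the lower bound. Equation (\ref{neg}) is derived in Appendix \ref{appN}.
\end{proof}

The smallest example is the three-detector GHZ state at $\gamma=0$. Equation (\ref{star}) gives $(\rho_+)_{zz'}=(1+k_zk_{z'})/32$, with $k_z=3$ for $z=000,111$ and $k_z=-1$ otherwise. This matrix has 4 entries equal to $5/16$, 60 entries of modulus $1/16$, and nonzero eigenvalues $1/4$ and $3/4$. Using Appendix \ref{appN} for the negativity, we obtain
\begin{equation}
\begin{gathered}
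C_{l_1}:\ 1\to4,\qquad\Neg:\ \frac12\to\frac{\sqrt2}4,\\
C_{REC}:\ 1\to2+\frac34\log_23-\frac58\log_25\approx1.74 .
\end{gathered}
\end{equation}
By Result \ref{r1}, three is the least number of maximally entangled detectors whose coherence the vacuum can amplify.

For larger GHZ states, $C_{l_1}$ grows as $2^N/\sqrt N$ while the negativity across every cut tends to its initial value $1/2$. The remaining entanglement is genuinely multipartite for all $N\ge3$. Indeed, $\rho_\pm$ is supported on the permutation-symmetric subspace, where a state is either fully separable or genuinely multipartite entangled \cite{Ichikawa}, and Eq.~(\ref{neg}) with $s=1$ excludes the former.

The REC distinguishes the two causal regimes already at leading order in $N$. From the ground state, noncommunicating detectors can gain $c_*$ bits each asymptotically. The output of $\E_{\rm sig}$ has a uniform diagonal and one bit of entropy, so it reaches $N-1$ bits, the maximum allowed by Result \ref{r1}.

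\subsection{Detectors at a fixed separation}

Our construction of the optimal channel uses detectors that lie very close together. Exponential growth, at a smaller rate, needs no such limit.

\begin{result}\label{r5}
Let $N\ge3$ identical detectors with a nonnegative, nonzero smearing lie on a line with any fixed spacing. Let them start in $\ket{\psi_\theta}$ and couple simultaneously to the vacuum with any nonzero strength. Then $w=e^{-4V_{11}}\sinh4V_{12}$ is positive and independent of $N$, and
\begin{equation}
C_{REC}\ge\Big\lfloor\frac N2\Big\rfloor\frac{w^2}{2\ln2},\qquad
1+C_{l_1}\ge\exp\Big(\Big\lfloor\frac N2\Big\rfloor\frac{w^2}2\Big).
\end{equation}
\end{result}

\begin{proof}
The equal-time vacuum correlator $1/(4\pi^2|\bm r-\bm r'|^2)$ is positive, so $w>0$. Group the detectors into $\lfloor N/2\rfloor$ disjoint neighboring pairs. Each pair starts in a mixture of $\ket{00}$ and $\ket{11}$. By Eqs.~(\ref{random}) and (\ref{w}), its final state $\tau$ has $\|\tau-\tau_{\rm diag}\|_{\rm tr}=w$. Pinsker's inequality gives $C_{REC}(\tau)=S(\tau\|\tau_{\rm diag})\ge w^2/(2\ln2)$. The first bound follows from superadditivity, $C_{REC}(\rho_{AB})\ge C_{REC}(\rho_A)+C_{REC}(\rho_B)$ \cite{Xi}. The second follows from $C_{REC}\le\log_2(1+C_{l_1})$ \cite{Rana}.
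\end{proof}

A sufficiently long GHZ chain therefore gains coherence in both measures at every spacing and every nonzero coupling. The entanglement bound (\ref{neg}) is not claimed for this geometry.

\section{Conclusions}

We have found the sharp limits on coherence amplification for $N$ $\delta$-coupled UDW detectors in zero-mean Gaussian field states. The optimal gain in $1+C_{l_1}$ is $2^{-N}\binom{2N}{N}$ without communication and $2^{N-1}$ with it, and the Minkowski vacuum suffices to approach both values.

A parity symmetry rules out the amplification of a Bell pair reported in Ref.~\cite{WWL}. The effect does occur for partially entangled pairs and for GHZ states of three or more detectors. It also demands little entanglement in return: at the noncommunicating optimum a pair loses no negativity, and collective dephasing of a GHZ state gives an exponential gain at a cost of at most $1/N$.

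Equation (\ref{random}) shows that correlated classical Gaussian noise reproduces every noncommunicating channel considered here. The gain thus reveals correlations of the field, but it does not witness field entanglement, in line with the general caution of Ref.~\cite{Nystrom}. Two problems remain open. For GHZ inputs with even $N\ge4$, we have determined the optimal $1+C_{l_1}$ only up to a factor of two. We also have only a lower bound on the growth rate at a prescribed detector separation.

\appendix

\section{Matrix elements of the channel}\label{appM}

On $\ket x$, the evolution (\ref{U}) acts on the field as $U_x=e^{-ix_N\Phi_N}\cdots e^{-ix_1\Phi_1}$, so $M(x,x')=\langle U_{x'}^\dagger U_x\rangle$. The commutators are multiples of the identity, and the Weyl relations give
\begin{align}
U_x&=e^{-ix\cdot\Phi}\exp\Big[-\frac i2\sum_{j>k}\kappa_{jk}x_jx_k\Big],\\
e^{ix'\cdot\Phi}e^{-ix\cdot\Phi}&=e^{-id\cdot\Phi}\exp\Big[\frac i2\sum_{j>k}\kappa_{jk}(x_j'x_k-x_jx_k')\Big].
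\end{align}
The total coefficient of $-i\kappa_{jk}/2$ is $x_jx_k-x_j'x_k'-x_j'x_k+x_jx_k'=d_j(x_k+x_k')$. A zero-mean Gaussian state has $\langle e^{-id\cdot\Phi}\rangle=e^{-d^TVd/2}$, and Eq.~(\ref{M}) follows.

\section{The optimal channels in the Minkowski vacuum}\label{appV}

\emph{Collective dephasing.} We use a stack of thin parallel plates. Choose a smooth, compactly supported, nonzero function $a\ge0$ on $\mathbb R^2$, and a smooth function $b\ge0$ supported in $[-1/4,1/4]$ with unit integral. Set
\begin{equation}
F_j(\bm r)=\frac1\epsilon\,a(\bm r_\perp)\,b\Big(\frac{r_3}\epsilon-j\Big).
\end{equation}
All detectors couple at the same time $t_0>0$, with $\lambda_j\eta_j=\alpha$. For every $\epsilon>0$ the supports are disjoint and hence spacelike separated.

In the vacuum, $\langle\Phi_j^2\rangle=\alpha^2v(\epsilon)$, where
\begin{equation}
v(\epsilon)=\int\frac{d^3k}{(2\pi)^3\,2|\bm k|}\,|\tilde a(\bm k_\perp)|^2\,|\tilde b(\epsilon k_3)|^2
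\end{equation}
and tildes denote Fourier transforms. Since $\tilde b(0)=1$ and $\int dk_3/|\bm k|$ diverges, Fatou's lemma gives $v(\epsilon)\to\infty$ as $\epsilon\to0$. For the differences, we use $|\bm k|\ge|k_3|$ and substitute $q=\epsilon k_3$:
\begin{equation}
\langle(\Phi_j-\Phi_1)^2\rangle\le\frac{\alpha^2}{2\pi}\int d^2r_\perp\,a^2\int dq\,|\tilde b(q)|^2\,\frac{1-\cos[(j-1)q]}{|q|}=:\alpha^2c_j .
\end{equation}
The constants $c_j$ are finite and independent of $\epsilon$.

Choose $\alpha^2=v(\epsilon)^{-1/2}$. Then $\langle\Phi_1^2\rangle\to\infty$ and $\langle(\Phi_j-\Phi_1)^2\rangle\to0$. From
\[
d\cdot\Phi=\Big(\sum_jd_j\Big)\Phi_1+\sum_jd_j(\Phi_j-\Phi_1)
\]
we see that $d^TVd=\langle(d\cdot\Phi)^2\rangle$ tends to zero if $\sum_jd_j=0$ and to infinity otherwise. Thus $M(x,x')\to1$ when $x$ and $x'$ have equally many minus signs, and $M(x,x')\to0$ otherwise. This is $\E_{\rm col}$.

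\emph{Signalling.} Use Gaussian profiles $F_j\propto e^{-|\bm r-\bm r_j|^2/\sigma^2}$. Detector 1 couples at time $0$, and the others couple at time $t_0>0$ and distances $L_j>0$ from it. Then $\kappa_{jk}=0$ for $j,k\ge2$, while \cite{GM,WWL}
\begin{equation}
\kappa_{j1}\propto\frac{\lambda_1\lambda_j}{L_j}\Big[e^{-(t_0+L_j)^2/2\sigma^2}-e^{-(t_0-L_j)^2/2\sigma^2}\Big]\ne0 .
\end{equation}
Let $\lambda_1\to\infty$, with $\lambda_j\propto1/\lambda_1$ chosen so that $\kappa_{j1}=\pi/4$. Then $V_{11}\to\infty$, while $V_{1j}$ stays fixed and $V_{jk}\to0$ for $j,k\ge2$. Equation (\ref{M}) tends to $\delta_{x_1x_1'}\exp[-i(\pi/4)x_1\sum_{j\ge2}d_j]$, which is $\E_{\rm sig}$.

\section{Gaussian and uniform averages}\label{appG}

Let $f$ be continuous, even, $\pi/2$-periodic and nondecreasing on $[0,\pi/4]$. We show that every zero-mean Gaussian variable $\xi$ satisfies
\begin{equation}\label{cheb}
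\Av f(\xi)\le\frac4\pi\int_0^{\pi/4}f(\xi)\,d\xi=\int_0^{2\pi}\frac{d\xi}{2\pi}f(\xi).
\end{equation}
This is immediate if the variance $v$ is zero. Otherwise, fold the distribution onto $[0,\pi/4]$ using the symmetries of $f$. With $q=e^{-8v}$, Jacobi's triple product gives the folded density
\begin{equation}
\frac4\pi\sum_{n\in\mathbb Z}q^{n^2}e^{4in\xi}=\frac4\pi\prod_{n\ge1}(1-q^{2n})\big(1+2q^{2n-1}\cos4\xi+q^{4n-2}\big).
\end{equation}
Each factor is positive and decreasing on $[0,\pi/4]$. The density and $f$ are therefore oppositely ordered, and Chebyshev's integral inequality gives Eq.~(\ref{cheb}).

Both $\sin^{2m}2\xi$ and $h(\sin^2\xi)$ satisfy the hypotheses. Using $\int_0^{\pi/2}\sin^2\xi\,\ln\sin\xi\,d\xi=\frac\pi8(1-\ln4)$, the uniform average of the latter is
\begin{equation}
-\frac{8}{\pi\ln2}\int_0^{\pi/2}\sin^2\xi\,\ln\sin\xi\,d\xi=\frac{\ln4-1}{\ln2}=c_* .
\end{equation}

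\section{Negativity of the amplified state}\label{appN}

Let $A$ be a set of $n$ detectors, $1\le n\le N-1$. For a string $x$, let $a$ and $b$ count its minus signs inside and outside $A$. Negativity does not depend on the local basis used for transposition, so we work in the basis $\ket x$. Equation (\ref{star}) gives
\begin{equation}
\bra x\rho_\pm^{T_A}\ket{x'}=2^{-N}\,\delta_{a'+b,\,a+b'}\,\big[1\pm s(-1)^{a'+b}\big].
\end{equation}

Relabel the basis by $y\in\{0,1\}^N$, where $y_j=1$ marks a minus sign for $j\in A$ and a plus sign for $j\notin A$. The weight of $y$ is $\ell=a+N-n-b$, and the Kronecker delta imposes $\ell=\ell'$. Also $(-1)^{a'+b}=(-1)^{\ell+N-n}(-1)^{a+a'}$. The partial transpose is therefore a direct sum of blocks
\begin{equation}\label{block}
2^{-N}\big(\proj{u_\ell}+\varepsilon_\ell\,s\,\proj{v_\ell}\big),\qquad\varepsilon_\ell=\pm(-1)^{\ell+N-n}.
\end{equation}
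Here $u_\ell$ and $v_\ell$ are the restrictions to weight $\ell$ of the constant function $1$ and of $v_A(y)=(-1)^{\sum_{j\in A}y_j}$. Both have squared norm $m_\ell=\binom N\ell$. Write $K_\ell=\langle u_\ell|v_\ell\rangle$.

The blocks with $\varepsilon_\ell=-1$ are those of one parity of $\ell$, so their dimensions add up to $2^{N-1}$. Taking the expectation value in $v_\ell/\sqrt{m_\ell}$ shows that each has an eigenvalue at most $2^{-N}(K_\ell^2/m_\ell-sm_\ell)$. Hence
\begin{equation}
\Neg\ge\frac s2-2^{-N}\sum_{\ell=0}^N\frac{K_\ell^2}{m_\ell}.
\end{equation}
The sum is the squared norm of the projection of $v_A$ onto the permutation-invariant functions of $y$. That projection is the average of $v_{A'}$ over all $\binom Nn$ sets $A'$ of size $n$. These functions are mutually orthogonal and have squared norm $2^N$. The sum therefore equals $2^N/\binom Nn$, which proves Eq.~(\ref{neg}).

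For $s=1$, a block with $\varepsilon_\ell=-1$ contributes exactly $2^{-N}\sqrt{m_\ell^2-K_\ell^2}$ to the negativity. For $\rho_+$ with $N=3$ and $n=1$, these blocks have $(m_1,K_1)=(3,1)$ and $(m_3,K_3)=(1,-1)$, so $\Neg=\sqrt2/4$.

\end{document}
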